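# A short proof of the Lin–Tong theorems on the Stokes immersed boundary problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the four main theorems of Lin and Tong on a Hookean string in a planar Stokes flow: local existence in $H^{5/2}$, uniqueness, global existence near a circle, and exponential convergence. The divided difference of an $H^{5/2}$ curve lies in the Banach algebra $H^2(\mathbb T^2)$. By Cauchy–Schwarz, the nonlinear part of the equation is then locally Lipschitz from $H^{5/2}$ to $H^2$. One contraction and one differential inequality finish the proof.

## 1. The result and its background

Identify $\mathbb R^2$ with $\mathbb C$ and let $\mathbb T=\mathbb R/2\pi\mathbb Z$. The Stokes immersed boundary problem, or Peskin problem, for a closed string $X(\cdot,t):\mathbb T\to\mathbb C$ is

$$
X_t=U(X),\qquad U(X)(s)=\int_{\mathbb T}G\big(X(s)-X(\sigma)\big)X''(\sigma)\,d\sigma, \tag{1}
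$$

where $G(x)=\frac1{4\pi}\big(-\log|x|\,\mathrm{Id}+x\otimes x/|x|^2\big)$.

For $f=\sum\hat f(n)e^{ins}$ put

$$
[f]_r^2=\sum_{n\ne0}|n|^{2r}|\hat f(n)|^2,\qquad \|f\|_r^2=|\hat f(0)|^2+[f]_r^2 .
$$

Let $\Lambda$ be the Fourier multiplier $|n|$. A curve is *well-stretched* if

$$
\ell(X):=\inf_{s\neq\sigma}\frac{|X(s)-X(\sigma)|}{\operatorname{dist}_{\mathbb T}(s,\sigma)}>0 .
$$

Since $\sum_{n\neq0}n^{-2}<4$, we have

$$
|\ell(X+h)-\ell(X)|\le\|h'\|_{L^\infty}\le2[h]_2. \tag{2}
$$

Lin and Tong write the integrand of (1) as $-\partial_\sigma[G(X(s)-X(\sigma))]\,(X'(\sigma)-X'(s))$. For well-stretched $X\in H^2$ the two integrals agree. Indeed, integrate by parts over $|\sigma-s|>\eta$. The boundary terms are $O(\eta^{1/2}|\log\eta|)$ because $X'\in C^{1/2}$.

Define

$$
\begin{aligned}
\mathcal O(\lambda,m)&=\{X\in H^{5/2}:\ \ell(X)\ge\lambda,\ [X]_{5/2}\le m\},\\
\Omega_T&=\{X\in L^\infty(0,T;H^{5/2})\cap L^2(0,T;H^3):\ X_t\in L^2(0,T;H^2)\}.
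\end{aligned}
$$

A *solution* on $[0,T]$ is an $X\in\Omega_T$ that, for almost every $t$, is well-stretched and satisfies (1).

If $X$ has positive signed area, its *effective radius* $R_X>0$ is given by

$$
R_X^2=\frac1{2\pi}\int_{\mathbb T}X\times X'\,ds=\sum_n n|\hat X(n)|^2 . \tag{3}
$$

Let $X_*$ be an $L^2$-closest curve to $X$ among the circles $a+R_Xe^{i(s+\theta)}$, and put $d(X)=[X-X_*]_{5/2}$.

**Theorem.**

**(A) Existence.** *For all $\lambda,m>0$ there is $T=T(\lambda,m)>0$ such that every $X_0\in\mathcal O(\lambda,m)$ is the initial value of a solution $X\in\Omega_T\cap C([0,T];H^{5/2})$. It satisfies $\ell(X(t))\ge\lambda/2$ on $[0,T]$, and*

$$
\sup_{[0,T]}[X]_{5/2}+\Big(\int_0^T[X]_3^2\,dt\Big)^{1/2}\le4m,\qquad
\Big(\int_0^T[X_t]_2^2\,dt\Big)^{1/2}\le m .
$$

**(B) Uniqueness.** *Two solutions on $[0,T]$ with the same initial value in $H^{5/2}$ coincide, provided one of them is well-stretched for every $t\in[0,T]$.*

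**(C) Global existence and convergence.** *There is a universal $\varepsilon>0$ with the following property. Let $X_0\in H^{5/2}$ have effective radius $R$, and suppose $d_0:=d(X_0)\le\varepsilon R$. Then there is a unique global solution $X\in C([0,\infty);H^{5/2})$ starting from $X_0$ and lying in every $\Omega_T$. For all $t\ge0$,*

$$
d(X(t))\le\sqrt2\,d_0,\qquad \ell(X(t))\ge\frac R{2\pi},\qquad [X(t)]_{5/2}\le2R. \tag{4}
$$

*Moreover, there is a circle $X_\infty=a_\infty+Re^{i(s+\theta_\infty)}$ such that*

$$
d(X(t))\le3d_0e^{-t/4},\qquad \|X(t)-X_\infty\|_{5/2}\le3d_0e^{-t/4}. \tag{5}
$$

Part (A) with $m=[X_0]_{5/2}$ is Theorem 1 of [LT], and (B) contains Theorem 2. Part (C) contains Theorems 3 and 4. It needs no separate $H^1$ smallness hypothesis, and (5) has an explicit rate and no logarithmic factor.

The seminorms in [LT] are $\sqrt{2\pi}$ times ours, which affects only the value of $\varepsilon$. The stretching bound in (4) is printed there as $1/(2\pi)$ and proved under the normalization $R=1$. Small stationary circles show that the factor $R$ is needed in general.

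### Previous proofs

Lin and Tong [LT] write $U(X)=-\frac14\Lambda X+g(X)$. They differentiate the kernel of $g$ twice, find cancellations, and obtain an $H^2$ bound that involves the $H^3$ norm of $X$. Existence follows from Schauder's theorem. Their stability proof uses the energy law of the fluid, a coercivity estimate, a trace inequality and several inductions over time intervals.

The simplest earlier approach I know is the independent one of Mori, Rodenberg and Spirn [MRS]. It treats data in the little Hölder spaces $h^{1,\gamma}$ and gives the sharp decay rate $1/4$. It rests on:

- pointwise estimates for differences of the kernels, giving $g:C^{1,\gamma}\to C^{2\gamma}$ for $\gamma\neq\frac12$;
- Hölder estimates for the semigroups;
- a Lipschitz estimate for the derivative of $g$;
- a Lyapunov–Perron fixed point argument.

Later work reaches critical spaces and more general models [GMS, CN, CS, GH, CHN], and data of medium geometric size [TW]. Those extensions are not reproved here.

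### What is new

The contribution is the proof. Its main step, Proposition 3, says that $g$ is bounded and Lipschitz from $\mathcal O(\lambda,m)$ to $H^2$, for curves of any size and with no $H^3$ norm. It is proved by treating the kernel as a single element of $H^2(\mathbb T^2)$. The same argument gives the quadratic remainder needed for stability.

This replaces all the singular kernel estimates of [LT] and [MRS]. No compactness, semigroup theory or analysis of the bulk fluid is needed. Beyond calculus, Fourier series and the contraction principle, we use only the Sobolev embeddings

$$
H^2(\mathbb T^2)\subset C(\mathbb T^2),\qquad H^1(\mathbb T^2)\subset L^4(\mathbb T^2).
$$

Several ingredients are known. Splitting off $\Lambda$ is the small-scale decomposition of [HLS], used in [LT, MRS]. Complex notation is used in [TW, GH]. The linearization at a circle and the separation of its neutral modes appear in various forms in [LT, MRS, GH].

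García-Juárez and Haziot [GH] expand the same divided difference in geometric sums, to prove Wiener-algebra estimates near the circle. Sobolev bounds for divided differences also occur in other interface problems [YT, HHM]. Lemma 1(a) is a higher-order version of Douglas's formula [D].

## 2. The nonlinearity

Write $z=e^{is}$, $w=e^{i\sigma}$ and $\langle\,\cdot\,\rangle=\frac1{2\pi}\int_{\mathbb T}\cdot\;d\sigma$. Inside this average, $X''$, $Y''$ and $f$ are evaluated at $\sigma$. Define

$$
Q_X(s,\sigma)=\frac{X(s)-X(\sigma)}{z-w}.
$$

Since $|z-w|\le\operatorname{dist}_{\mathbb T}(s,\sigma)$, we have $|Q_X|\ge\ell(X)$.

In complex notation,

$$
8\pi\,G(x)v=-v\log|x|^2+v+\frac x{\bar x}\,\bar v .
$$

Substitute $x=(z-w)Q_X$ and $v=X''(\sigma)$, and use

$$
\langle X''\rangle=0,\qquad \frac{z-w}{\bar z-\bar w}=-zw,\qquad -\log|z-w|^2=\sum_{n\ne0}\frac{(z/w)^n}{|n|}\quad\text{in }L^2 .
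$$

With $F_1(\zeta)=\log|\zeta|^2$ and $F_2(\zeta)=\zeta/\bar\zeta$, this gives

$$
U(X)=-\tfrac14\Lambda X+g(X),\qquad
g(X)=-\tfrac14\big\langle F_1(Q_X)X''+zw\,F_2(Q_X)\overline{X''}\big\rangle . \tag{6}
$$

Since $Q_{a+bX}=bQ_X$ and $\langle X''\rangle=0$, formula (6) shows that

$$
U(a+bX)=b\,U(X)\qquad(a,b\in\mathbb C,\ b\neq0). \tag{7}
$$

Let $\mathcal A=H^2(\mathbb T^2)$, with the norm

$$
\Big\|\sum c_{jk}z^jw^k\Big\|_{\mathcal A}^2=\sum\max(1,|j|,|k|)^4|c_{jk}|^2 .
$$

The Leibniz rule and the two Sobolev embeddings give $\|\Phi\Psi\|_{\mathcal A}\le C\|\Phi\|_{\mathcal A}\|\Psi\|_{\mathcal A}$.

**Lemma 1.** *For $X\in H^{5/2}$, $\Phi\in\mathcal A$ and $f\in L^2$,*

$$
\text{(a)}\quad\|Q_X\|_{\mathcal A}\le[X]_{5/2},\qquad\qquad
\text{(b)}\quad\|\langle\Phi f\rangle\|_2\le\|\Phi\|_{\mathcal A}\|f\|_0 .
$$

*Proof.* (a) For $n\ge1$,

$$
Q_{z^n}=\sum_{k=0}^{n-1}z^{n-1-k}w^k,\qquad Q_{z^{-n}}=-\sum_{k=1}^{n}z^{k-n-1}w^{-k}. \tag{8}
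$$

So for every $n\in\mathbb Z$, the function $Q_{z^n}$ is, up to sign, a sum of $|n|$ distinct monomials $z^jw^k$ with $j+k=n-1$ and $|j|,|k|\le|n|$. Different values of $n$ give different monomials. Hence

$$
\|Q_X\|_{\mathcal A}^2\le\sum_n|n|\cdot|n|^4|\hat X(n)|^2
$$

for trigonometric polynomials. The general case follows by passing to the limit in the Fourier series of $X$.

(b) If $\Phi=\sum c_{jk}z^jw^k$, the $j$-th Fourier coefficient of $\langle\Phi f\rangle$ is $\sum_kc_{jk}\hat f(-k)$. Apply Cauchy–Schwarz in $k$ and sum in $j$ with weight $\max(1,|j|)^4$. ∎

The next lemma is standard.

**Lemma 2.** *Let $F\in C_c^\infty(\mathbb R^2;\mathbb C)$ have real differential $dF$, and let $\|Q\|_{\mathcal A},\|q\|_{\mathcal A}\le M$. Then, with $C=C(F,M)$,*

$$
\begin{gathered}
\|F(Q)\|_{\mathcal A}\le C,\qquad \|F(Q+q)-F(Q)\|_{\mathcal A}\le C\|q\|_{\mathcal A},\\
\|F(Q+q)-F(Q)-dF(Q)q\|_{\mathcal A}\le C\|q\|_{\mathcal A}^2 .
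\end{gathered}
$$

*Proof.* The function $F(Q)$ is bounded, and the chain rule gives $|\nabla^2(F(Q))|\le C(|\nabla^2Q|+|\nabla Q|^2)$. Since $\nabla Q\in H^1\subset L^4$, the first bound follows. The other two expressions equal

$$
\int_0^1dF(Q+\tau q)\,q\,d\tau\qquad\text{and}\qquad\int_0^1(1-\tau)\,d^2F(Q+\tau q)(q,q)\,d\tau .
$$

Apply the first bound to the partial derivatives of $F$, and use that $\mathcal A$ is an algebra. ∎

**Proposition 3.** *There is $K=K(\lambda,m)$ such that, for all $X,\tilde X\in\mathcal O(\lambda,m)$,*

$$
\|g(X)\|_2\le K,\qquad \|g(X)-g(\tilde X)\|_2\le K[X-\tilde X]_{5/2}.
$$

*Proof.* By Lemma 1(a), $Q_X$ and $Q_{\tilde X}$ have norm at most $m$ in $\mathcal A$. They take values in a fixed annulus $\lambda\le|\zeta|\le Cm$. Near this annulus, $F_1$ and $F_2$ agree with functions in $C_c^\infty$. Lemmas 1(a) and 2 therefore give

$$
\|F_i(Q_X)\|_{\mathcal A}\le C(\lambda,m),\qquad
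\|F_i(Q_X)-F_i(Q_{\tilde X})\|_{\mathcal A}\le C(\lambda,m)[X-\tilde X]_{5/2}.
$$

Also $\|X''\|_0\le m$ and $\|X''-\tilde X''\|_0\le[X-\tilde X]_{5/2}$. Now apply the bilinear estimate of Lemma 1(b) to (6). ∎

Let $L$ be the Fourier multiplier $\mu_n=\frac14(|n|-\operatorname{sgn}n)$, where $\operatorname{sgn}0=0$. Then

$$
\mu_0=\mu_1=0,\qquad \mu_n\ge\max\big(\tfrac14,\tfrac{|n|}8\big)\quad(n\ne0,1). \tag{9}
$$

**Proposition 4.** *There is a universal $C_0>0$ with the following property. If $X=a+bz+Y$ with $|b|\ge\frac12$ and $[Y]_{5/2}\le\frac1{16}$, then $\ell(X)\ge\frac1{2\pi}$ and*

$$
U(X)=-LY+N,\qquad \|N\|_2\le C_0[Y]_{5/2}^2 .
$$

*Proof.* First take $X=z+Y$ with $y:=[Y]_{5/2}\le\frac18$. By (2), $\ell(X)\ge\frac2\pi-\frac14\ge\frac1\pi$. We have $Q_X=1+q$, where $q=Q_Y$ and $\|q\|_{\mathcal A}\le y$. Cutting off $F_1$ and $F_2$ as before, Lemma 2 gives

$$
F_1(1+q)=q+\bar q+O(y^2),\qquad F_2(1+q)=1+q-\bar q+O(y^2)\qquad\text{in }\mathcal A .
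$$

Insert these and $X''(\sigma)=-w+Y''(\sigma)$ into (6). By Lemma 1(b),

$$
4g(z+Y)=z+\langle(z+w)q\rangle+\big\langle(w-z)\bar q-zw\overline{Y''}\big\rangle+O(y^2)\qquad\text{in }H^2 .
$$

By (8), $\langle(z+w)Q_{z^n}\rangle=(\operatorname{sgn}n)z^n$, so the first average is $\sum(\operatorname{sgn}n)\hat Y(n)z^n$. The second average equals

$$
z\,\big\langle w\,\overline{\big(Y(s)-Y(\sigma)-Y''(\sigma)\big)}\big\rangle .
$$

It vanishes, because $\langle w\rangle=0$ and the Fourier coefficient of $Y+Y''$ at $n=1$ is zero. Since $\Lambda z=z$, we obtain $\|U(z+Y)+LY\|_2\le Cy^2$.

In general, write $X=a+b(z+Y/b)$ with $[Y/b]_{5/2}\le\frac18$. Then $\ell(X)\ge|b|/\pi$. By (7) and the complex linearity of $L$, we get $\|U(X)+LY\|_2\le C[Y]_{5/2}^2/|b|$. ∎

## 3. Local existence and uniqueness

**Lemma 5.** *Let $v_0\in H^{5/2}$ and $f\in L^2(0,T;H^2)$. The problem $v_t+\frac14\Lambda v=f$, $v(0)=v_0$, has a unique solution in $\Omega_T$. It lies in $C([0,T];H^{5/2})$ and satisfies*

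$$
[v(t)]_{5/2}^2+\int_0^t\Big(\tfrac14[v]_3^2+4[v_t]_2^2\Big)=[v_0]_{5/2}^2+4\int_0^t[f]_2^2 . \tag{10}
$$

*If $v_0=0$ and $T\le1$, then*

$$
\sup_{[0,T]}\|v\|_{5/2}\le2\sqrt T\,\sup_{[0,T]}\|f\|_2 . \tag{11}
$$

*Proof.* Each Fourier coefficient is determined by the ODE $\hat v_t+\frac{|n|}4\hat v=\hat f$. Taking squared moduli gives

$$
|\hat v_t|^2+\tfrac{n^2}{16}|\hat v|^2+\tfrac{|n|}4\,\partial_t|\hat v|^2=|\hat f|^2 .
$$

Multiply by $4n^4$, integrate in time and sum over $n$ to get (10). Summing only over large $|n|$ shows that the Fourier series of $v$ converges in $H^{5/2}$ uniformly in $t$. This gives continuity. Finally, the mean of $v$ changes by $\int_0^t\hat f(0)$, whose squared modulus is at most $t\int_0^t|\hat f(0)|^2$. Together with (10), this gives (11). ∎

**Proof of (A).** Let $K=K(\lambda/2,m+\lambda)$. Choose $T\in(0,1]$ so that

$$
m\sqrt T\le\frac\lambda4,\qquad 2K\sqrt T\le\min\Big(\frac12,\frac\lambda8,\frac m2\Big).
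$$

Put $V(t)=e^{-t\Lambda/4}X_0$, so that $[V(t)]_{5/2}\le m$. Since $1-e^{-x}\le\sqrt x$ for $x\ge0$,

$$
[V(t)-X_0]_2\le\tfrac12m\sqrt T\le\lambda/8 .
$$

Let $\mathcal B$ be the closed ball of radius $\lambda/8$ about $V$ in $C([0,T];H^{5/2})$. For $X\in\mathcal B$ we have $[X(t)-X_0]_2\le\lambda/4$. Hence, by (2), $X(t)\in\mathcal O(\lambda/2,m+\lambda)$ for all $t$.

Map $X\in\mathcal B$ to the solution $v$ of

$$
v_t+\tfrac14\Lambda v=g(X),\qquad v(0)=X_0 .
$$

By Proposition 3 and (11), $\sup\|v-V\|_{5/2}\le2K\sqrt T\le\lambda/8$, and the map has Lipschitz constant at most $2K\sqrt T\le\frac12$. It therefore has a fixed point $X\in\mathcal B$, which lies in $\Omega_T$ and solves (1).

For this $X$, the right side of (10) is at most $m^2+4TK^2\le\frac54m^2$. The two quantities in (A) are thus at most $\frac{3\sqrt5}2m<4m$ and $\frac{\sqrt5}4m<m$. ∎

**Proof of (B).** Both solutions lie in $C([0,T];H^{5/2})$, by Lemma 5 with $f=X_t+\frac14\Lambda X$. Let $[0,t_0]$ be the largest initial interval on which they agree, and suppose $t_0<T$.

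Their common value at $t_0$ is well-stretched. By continuity and (2), there are $\lambda,m>0$ such that both solutions stay in $\mathcal O(\lambda,m)$ on $[t_0,t_0+\tau]$ for all small $\tau$. By Proposition 3 and (11), their difference $v$ satisfies

$$
\sup\|v\|_{5/2}\le2K\sqrt\tau\,\sup\|v\|_{5/2}
$$

on this interval. For small $\tau$ this forces $v=0$ there, contradicting the choice of $t_0$. ∎

## 4. Global existence and convergence

**Lemma 6.** *The signed area $\frac12\int X\times X'\,ds$ is constant along a solution.*

*Proof.* For $p\in\mathbb R^2$ let $\psi_p(x)=\frac1{4\pi}(1-\log|x|)\,p\times x$, extended continuously by $\psi_p(0)=0$. The identity

$$
|x|^2\,p\times v-(x\cdot v)\,p\times x=(x\cdot p)\,x\times v
$$

shows that $d\psi_p(x)v=(G(x)p)\times v$ for $x\ne0$. The area is absolutely continuous in $t$, and for almost every $t$ its derivative is

$$
\int_{\mathbb T} U(X)\times X'\,ds=\int_{\mathbb T}\int_\sigma^{\sigma+2\pi}\partial_s\Big[\psi_{X''(\sigma)}\big(X(s)-X(\sigma)\big)\Big]\,ds\,d\sigma=0 .
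$$

Fubini's theorem applies because the singularity is logarithmic, $X'$ is bounded and $X''$ is integrable. ∎

**Proof of (C).** By (7) we may assume $R=1$. Decompose

$$
X=P+Y,\qquad P=a+bz,\qquad \hat Y(0)=\hat Y(1)=0,\qquad y=[Y]_{5/2}.
$$

If $R_X=1$, Parseval's identity gives $X_*=a+(b/|b|)z$, with an arbitrary phase if $b=0$. Together with (3), this yields

$$
d(X)^2=y^2+(|b|-1)^2,\qquad \big||b|-1\big|\le\big||b|^2-1\big|\le y^2 . \tag{12}
$$

Set

$$
\kappa=6C_0,\qquad \delta=\min\Big(\frac1{16},\frac1{2\kappa}\Big),\qquad \varepsilon=\frac\delta2 .
$$

By (12), any curve with $R_X=1$ and $y\le\delta$ satisfies the hypotheses of Proposition 4. For such a curve,

$$
X\in\mathcal O\big(\tfrac1{2\pi},2\big),\qquad y\le d(X)\le\sqrt2\,y. \tag{13}
$$

This applies to $X_0$, since $y(0)\le d_0\le\delta/2$. By (A) and (B), there is a maximal interval $[0,T^*)$ carrying a solution that is well-stretched at every time. By Lemma 6, $R_{X(t)}=1$ throughout.

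*The differential inequality.* As long as $y\le\delta$, we have $X_t=-LY+N$ with $\|N\|_2\le C_0y^2$. Put

$$
D=\sum_n\mu_n|n|^5|\hat Y(n)|^2 .
$$

By (9), $y^2\le4D$ and $[Y]_3^2\le8D$, so $y[Y]_3\le6D$. Since $Y\in L^2_tH^3$ and $Y_t\in L^2_tH^2$ locally in time, $y^2$ is locally absolutely continuous and may be differentiated mode by mode. For almost every such $t$,

$$
\tfrac12(y^2)'\le-D+[Y]_3[N]_2\le-(1-\kappa y)D\le-\tfrac14(1-\kappa y)\,y^2 . \tag{14}
$$

*Global existence.* Since $\kappa y\le\frac12$, inequality (14) gives

$$
y(t)\le d_0e^{-t/8}\le\delta/2 .
$$

By continuity, $y$ never reaches $\delta$. So (13) and (14) hold on all of $[0,T^*)$. By (A), the solution can be continued from any $t<T^*$ for the fixed time $T(\frac1{2\pi},2)$. Hence $T^*=\infty$. Uniqueness follows from (B), and (4) follows from (13).

*Convergence.* We have $\int_0^\infty\kappa y\,dt\le8\kappa d_0\le2$. Inserting this into (14) gives

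$$
y(t)\le d_0\exp\Big(-\frac t4+\frac14\int_0^t\kappa y\Big)\le2d_0e^{-t/4}.
$$

With (13), this proves the first bound in (5).

The derivative $P_t$ consists of the modes $0$ and $1$ of $N$. Therefore

$$
\|P_t\|_{5/2}\le C_0y^2\le4C_0d_0^2e^{-t/2}.
$$

It follows that $P(t)$ converges to some $X_\infty=a_\infty+b_\infty z$, and $|b_\infty|=1$ by (12). Finally, since $8C_0d_0\le1$,

$$
\|X(t)-X_\infty\|_{5/2}\le2d_0e^{-t/4}+8C_0d_0^2e^{-t/2}\le3d_0e^{-t/4}.\qquad∎
$$
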